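\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,stmaryrd,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\ModS}{\mathsf{Mod}^{\equiv}}
\newcommand{\leibniz}{\boldsymbol{\varOmega}}
\newcommand{\type}[1]{\llbracket #1 \rrbracket}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}{Fact}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

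\begin{document}

\title[Infima and suprema in the poset of all logics]{Infima and suprema in the poset of all logics: \\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Jansana and Moraschini on the poset $\Log$ of all logics: every set has an infimum, some pairs have no supremum, and the equivalential logics form a set-complete lattice. Infima are obtained by splitting deductive filters with three rules. A three-element algebra is used to show that the conjunction and disjunction fragments of classical logic have no supremum.
\end{abstract}

\maketitle

\section{Introduction}

In universal algebra, varieties are compared by means of interpretations. The resulting order is a lattice, and Maltsev conditions correspond to certain of its filters \cite{GT,Neu,Tay}. Jansana and Moraschini \cite{JM1} introduced the analogous order $\Log$ for propositional logics, and used it in \cite{JM2} to give a precise definition of the Leibniz hierarchy of abstract algebraic logic. Its meet-irreducible elements were later studied in \cite{MP}.

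The lattice structure of $\Log$ is described by the following result \cite[Thms.\ 4.6, 5.1, and 6.5]{JM1}, where $\Equiv$ denotes the subposet of equivalential logics.

\begin{Theorem}[Jansana and Moraschini]\label{Thm:main}\
\begin{enumerate}[\normalfont (i)]
\item Every subset of $\Log$ has an infimum, given by the non-indexed product.
\item Some pair of elements of $\Log$ has no supremum.
\item $\Equiv$ is a set-complete lattice: its subsets have infima, its non-empty subsets have suprema, and these agree with the ones computed in $\Log$.
\end{enumerate}
\end{Theorem}

The word ``non-empty'' does not appear in \cite[Thm.\ 6.5]{JM1}, but it cannot be omitted (Remark \ref{Rem:empty}).

The original proof of (i) depends on a description of the models of a logic in terms of reduced products over $\kappa^{+}$-complete filters. That of (ii) uses a seven-element algebra, an analysis of its unary terms, and a classification of the Suszko models of the negation fragment of classical logic. It also needs a representation theorem for the models of equivalential logics and a L\"owenheim--Skolem argument.

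The purpose of this paper is to prove Theorem \ref{Thm:main} without any of these tools. For (i), we observe that three rules split each deductive filter of a non-indexed product into filters that come from the factors (Lemma \ref{Lem:split}). For (ii), we give a new counterexample: the conjunction and disjunction fragments of classical logic have no supremum (Theorem \ref{Thm:joins}). The reason is that a three-element set can carry a meet and a join with the same top element that coincide on the two remaining elements. Part (iii) was already the easiest one, and our proof follows \cite{JM1} with some shortcuts.

Several ingredients are borrowed. The product and the sum of logics come from \cite{JM1}. So does the device of using upper bounds with so many connectives that a given interpretation must miss one. Splitting a product by a binary operation that acts as different projections on different factors is a classical idea in the theory of varieties \cite{GT,Tay}. Finally, conjunction and disjunction are a familiar test case for combinations of logics \cite{CMM}, although least upper bounds are understood there with respect to inclusion rather than interpretability.

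\section{Logics and matrices}

We adopt the conventions of \cite{JM1}. A \textit{language} $\LL$ is a set of operation symbols of positive finite arities. A \textit{logic} $\vdash$ is a substitution-invariant consequence relation on the set $Fm(\vdash)$ of formulas of a language $\LL_{\vdash}$ in $\kappa_{\vdash}$ variables, where $\kappa_{\vdash}$ is an infinite cardinal. We write $x,y$ for the variables $x_{1},x_{2}$.

A \textit{matrix} is a pair $\langle \A,F\rangle$ consisting of an algebra and a subset of it. It is \textit{trivial} if $A=F$ is a singleton. A rule $\Gamma\rhd\varphi$ \textit{holds} in $\langle \A,F\rangle$ if every valuation that sends $\Gamma$ into $F$ also sends $\varphi$ into $F$. The logic \textit{induced} by a class of matrices in $\kappa$ variables consists of the rules in those variables that hold throughout the class. If all rules of $\vdash$ hold in $\langle \A,F\rangle$, then this matrix is a \textit{model} of $\vdash$, and $F$ is a \textit{filter} of $\vdash$ on $\A$. Filters are closed under intersections and under inverse images by homomorphisms.

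A congruence of $\A$ is \textit{compatible} with $F$ if $F$ is a union of its blocks. The largest such congruence is denoted by $\leibniz^{\A}F$. We say that $F$ \textit{separates} $a$ and $b$ if $\langle a,b\rangle\notin\leibniz^{\A}F$. Equivalently, for some unary polynomial function $p$ of $\A$, exactly one of $p(a)$ and $p(b)$ belongs to $F$ \cite[Thm.\ 4.23]{Font}. The matrix $\langle\A,F\rangle$ is \textit{reduced} if $F$ separates every two distinct elements. The quotient $\langle\A,F\rangle^{\ast}$ of a matrix by $\leibniz^{\A}F$ is reduced and satisfies the same rules as $\langle\A,F\rangle$. Consequently, every logic is induced by its reduced models. These textbook facts \cite{Font} are all that we shall assume.

\begin{Definition}
A model $\langle\A,F\rangle$ of $\vdash$ is a \textit{Suszko model} if every two distinct elements of $A$ are separated by some filter $G\supseteq F$ of $\vdash$. The class of Suszko models of $\vdash$ is denoted by $\ModS(\vdash)$.
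\end{Definition}

Reduced models are Suszko models, so $\vdash$ is also induced by $\ModS(\vdash)$.

A matrix $\langle\A,F\rangle$ is a \textit{subdirect product} of matrices $\langle\A_{j},F_{j}\rangle$ if there are surjective homomorphisms $h_{j}\colon\A\to\A_{j}$ whose kernels meet in the identity relation and such that $F=\bigcap_{j}h_{j}^{-1}[F_{j}]$. The next two lemmas are standard; the first is due to Czelakowski \cite[Thm.\ 5.3]{Cz}.

\begin{Lemma}\label{Lem:subdirect}
Every Suszko model of $\vdash$ is a subdirect product of reduced models of $\vdash$, and $\ModS(\vdash)$ is closed under subdirect products.
\end{Lemma}

\begin{proof}
By definition, a Suszko model $\langle\A,F\rangle$ is a subdirect product of the matrices $\langle\A,G\rangle^{\ast}$, where $G$ ranges over the filters containing $F$.

Now let $\langle\A,F\rangle$ be a subdirect product of Suszko models $\langle\A_{j},F_{j}\rangle$. Then $F=\bigcap_{j}h_{j}^{-1}[F_{j}]$ is a filter. Given $a\ne b$, choose $j$ with $h_{j}(a)\ne h_{j}(b)$ and a filter $G\supseteq F_{j}$ that separates these two elements. As $h_{j}$ is onto, polynomial functions lift from $\A_{j}$ to $\A$. Thus the filter $h_{j}^{-1}[G]\supseteq F$ separates $a$ and $b$.
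\end{proof}

\begin{Lemma}\label{Lem:transfer}
Let $\vdash$ be induced by a class $\K$, and let $\Gamma\cup\{\varphi,\psi\}$ be a set of formulas in finitely many variables. If every $\langle\A,F\rangle\in\K$ satisfies
\[
\Gamma^{\A}(\vec{c}\,)\subseteq F\Longrightarrow\varphi^{\A}(\vec{c}\,)=\psi^{\A}(\vec{c}\,)\quad\text{for all }\vec{c},
\]
then so does every Suszko model of $\vdash$. In particular, equations valid in $\K$ are valid in $\ModS(\vdash)$.
\end{Lemma}

\begin{proof}
For every formula $\chi(x,\vec{z}\,)$, with $\vec{z}$ fresh variables, the assumption gives
\[
\Gamma,\chi(\varphi,\vec{z}\,)\vdash\chi(\psi,\vec{z}\,)\quad\text{and}\quad\Gamma,\chi(\psi,\vec{z}\,)\vdash\chi(\varphi,\vec{z}\,).
\]
Therefore, no filter containing $\Gamma^{\A}(\vec{c}\,)$ separates $\varphi^{\A}(\vec{c}\,)$ and $\psi^{\A}(\vec{c}\,)$.
\end{proof}

\section{Interpretability}

A \textit{translation} $\tau$ of $\LL$ into $\LL'$ assigns to each $n$-ary symbol $f$ of $\LL$ an $\LL'$-formula $\tau(f)$ with variables among $x_{1},\dots,x_{n}$. It extends to formulas by recursion. For an $\LL'$-algebra $\A$, let $\A^{\tau}$ be the $\LL$-algebra on $A$ in which $f$ is interpreted as $\tau(f)^{\A}$, so that $\varphi^{\A^{\tau}}=\tau(\varphi)^{\A}$ for every formula $\varphi$. For a matrix $M=\langle\A,F\rangle$, put $M^{\tau}\coloneqq\langle\A^{\tau},F\rangle$. The passage from $M$ to $M^{\tau}$ preserves subdirect products.

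\begin{Definition}
A translation $\tau$ of $\LL_{\vdash}$ into $\LL_{\vdash'}$ is an \textit{interpretation} of $\vdash$ into $\vdash'$ if $M^{\tau}\in\ModS(\vdash)$ for all $M\in\ModS(\vdash')$. We write ${\vdash}\leq{\vdash'}$ when an interpretation exists. The poset associated with this preorder is $\Log$, and the element determined by $\vdash$ is $\type{\vdash}$.
\end{Definition}

Statements about $\Log$ are to be read as statements about the preorder $\leq$, and a subset of $\Log$ is given by a set of logics.

\begin{Lemma}\label{Lem:interpretation}
Let $\tau$ be a translation of $\LL_{\vdash}$ into $\LL_{\vdash'}$.
\begin{enumerate}[\normalfont (i)]
\item If $M^{\tau}\in\ModS(\vdash)$ for every reduced model $M$ of $\vdash'$, then $\tau$ is an interpretation.
\item If $\tau$ is an interpretation and $\Gamma\vdash\varphi$ is a rule in the variables $x,y$, then $\tau[\Gamma]\vdash'\tau(\varphi)$.
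\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from Lemma \ref{Lem:subdirect}. In (ii), the rule $\tau[\Gamma]\rhd\tau(\varphi)$ holds throughout $\ModS(\vdash')$, which induces $\vdash'$.
\end{proof}

\section{Infima of sets exist}

Fix logics $\vdash_{i}$ in languages $\LL_{i}$, indexed by a set $I$.

\begin{Definition}
Suppose that $I\neq\emptyset$. Let $\LL$ be the language whose $n$-ary symbols are the sequences $\langle\varphi_{i}\colon i\in I\rangle$ in which $\varphi_{i}$ is an $\LL_{i}$-formula with variables among $x_{1},\dots,x_{n}$. Let $\pi_{i}$ be the translation of $\LL$ into $\LL_{i}$ that takes the $i$-th component. The \textit{non-indexed product} $\bigotimes_{i\in I}{\vdash_{i}}$ is the logic induced in $\kappa\coloneqq\prod_{i\in I}|Fm(\vdash_{i})|$ variables by the direct products
\[
\prod_{i\in I}M_{i}^{\pi_{i}},\quad\text{where }M_{i}\in\ModS(\vdash_{i}).
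\]
For $I=\emptyset$, it is the logic induced in countably many variables by the trivial matrix in the empty language.
\end{Definition}

In this section $\vdash$ stands for $\bigotimes_{i\in I}{\vdash_{i}}$. We set
\[
\K_{i}\coloneqq\{M^{\pi_{i}}\colon M\in\ModS(\vdash_{i})\},
\]
and let $\Vdash_{i}$ be the logic induced by $\K_{i}$ in $\kappa$ variables. Direct products preserve rules, and each member of $\K_{i}$ is isomorphic to one of the products above, with all other factors trivial. Hence, for $I\ne\emptyset$,
\begin{equation}\label{Eq:intersection}
\Gamma\vdash\varphi\Longleftrightarrow\Gamma\Vdash_{i}\varphi\text{ for every }i\in I.
\end{equation}
The existence of infima rests on the next statement, whose proof is deferred for a moment.

\begin{Proposition}\label{Prop:decomposition}
If $I\ne\emptyset$, every reduced model of $\vdash$ is a subdirect product of members of $\bigcup_{i\in I}\K_{i}$.
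\end{Proposition}

\begin{Theorem}\label{Thm:infima}
The set $\{\type{\vdash_{i}}\colon i\in I\}$ has infimum $\type{\bigotimes_{i\in I}{\vdash_{i}}}$ in $\Log$.
\end{Theorem}

\begin{proof}
If $I=\emptyset$, then $x$ is a theorem of $\vdash$, so all Suszko models of $\vdash$ are trivial. Any logic is then interpreted into $\vdash$ by sending all its symbols to $x_{1}$. Assume from now on that $I\ne\emptyset$.

Let $M$ be a reduced model of $\vdash_{i}$. Then $M^{\pi_{i}}$ is a model of $\vdash$ by (\ref{Eq:intersection}). It is reduced, since it has the same term functions as $M$. By Lemma \ref{Lem:interpretation}(i), $\pi_{i}$ is an interpretation of $\vdash$ into $\vdash_{i}$.

Conversely, suppose that a logic $\vdash'$ has an interpretation $\tau_{i}$ into each $\vdash_{i}$. For every $n$-ary symbol $f$ of $\vdash'$, put
\[
\tau(f)\coloneqq\langle\tau_{i}(f)\colon i\in I\rangle(x_{1},\dots,x_{n}).
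\]
Since $(M^{\pi_{i}})^{\tau}=M^{\tau_{i}}$, the translation $\tau$ turns every member of $\K_{i}$ into a Suszko model of $\vdash'$. By Proposition \ref{Prop:decomposition} and Lemma \ref{Lem:subdirect}, it does the same to every reduced model of $\vdash$. Thus ${\vdash'}\leq{\vdash}$ by Lemma \ref{Lem:interpretation}(i).
\end{proof}

Two lemmas are needed for Proposition \ref{Prop:decomposition}. In both of them $I\ne\emptyset$.

\begin{Lemma}\label{Lem:split}
Every filter $F$ of $\vdash$ on an algebra $\A$ is an intersection of sets, each of which is a filter of some $\Vdash_{i}$ on $\A$.
\end{Lemma}

\begin{proof}
Suppose first that $F$ has an element $e$. Let $d_{i}$ be the binary symbol of $\LL$ whose $i$-th component is $x$ and whose other components are $y$. It acts as the first projection in $\K_{i}$, and as the second projection in $\K_{j}$ for $j\ne i$. Thus (\ref{Eq:intersection}) yields
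\begin{align*}
x,y&\vdash d_{i}(x,y),\\
\{d_{i}(x,y)\colon i\in I\}&\vdash x,\\
y,\{d_{i}(\gamma,y)\colon\gamma\in\Gamma\}&\vdash d_{i}(\varphi,y)\quad\text{whenever }\Gamma\Vdash_{i}\varphi.
\end{align*}
Put $F_{i}\coloneqq\{a\in A\colon d_{i}^{\A}(a,e)\in F\}$. Evaluating $y$ at $e$ in the first two rules gives $F=\bigcap_{i\in I}F_{i}$. To see that $F_{i}$ is a filter of $\Vdash_{i}$, let $\Gamma\Vdash_{i}\varphi$. As $\kappa$ is infinite, we can rename variables so that $y$ does not occur in $\Gamma\cup\{\varphi\}$. Then the third rule, with $y$ evaluated at $e$, says that $\Gamma\rhd\varphi$ holds in $\langle\A,F_{i}\rangle$.

Now suppose that $F=\emptyset$, so that $\vdash$ has no theorems. If each $\Vdash_{i}$ had a theorem $\varphi_{i}$, which we may take in the single variable $x$, then $\langle\pi_{i}(\varphi_{i})\colon i\in I\rangle(x)$ would be a theorem of $\vdash$ by (\ref{Eq:intersection}). So some $\Vdash_{i}$ has no theorems, and $F$ is itself a filter of this logic.
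\end{proof}

\begin{Lemma}\label{Lem:factor}
Every reduced model $\langle\B,G\rangle$ of $\Vdash_{i}$ belongs to $\K_{i}$.
\end{Lemma}

\begin{proof}
For each $n$-ary symbol $f$ of $\LL_{i}$, choose an $n$-ary symbol $\hat{f}$ of $\LL$ with $i$-th component $f(x_{1},\dots,x_{n})$, and put $\sigma(f)\coloneqq\hat{f}(x_{1},\dots,x_{n})$. Then $(M^{\pi_{i}})^{\sigma}=M$ for every $\LL_{i}$-matrix $M$. Consequently, $\K_{i}$ satisfies
\begin{enumerate}[\normalfont (a)]
\item the rule $\sigma[\Gamma]\rhd\sigma(\varphi)$, whenever $\Gamma\vdash_{i}\varphi$;
\item the equation $g(x_{1},\dots,x_{n})\approx\sigma(\pi_{i}(g))$, for each $n$-ary symbol $g$ of $\LL$.
\end{enumerate}
The rules hold in $\langle\B,G\rangle$ because $\kappa\geq\kappa_{\vdash_{i}}$, and the equations hold by Lemma \ref{Lem:transfer}. By (a), $\langle\B^{\sigma},G\rangle$ is a model of $\vdash_{i}$. By (b), $\B=(\B^{\sigma})^{\pi_{i}}$. In particular, $\B$ and $\B^{\sigma}$ have the same term functions, so $\langle\B^{\sigma},G\rangle$ is reduced. Hence $\langle\B,G\rangle=\langle\B^{\sigma},G\rangle^{\pi_{i}}\in\K_{i}$.
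\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:decomposition}]
Let $\langle\A,F\rangle$ be a reduced model of $\vdash$, and write $F=\bigcap_{j}G_{j}$ as in Lemma \ref{Lem:split}. The congruence $\bigcap_{j}\leibniz^{\A}G_{j}$ is compatible with $F$, so it is the identity. Thus $\langle\A,F\rangle$ is a subdirect product of the matrices $\langle\A,G_{j}\rangle^{\ast}$, which lie in $\bigcup_{i\in I}\K_{i}$ by Lemma \ref{Lem:factor}.
\end{proof}

\section{Conjunction and disjunction have no supremum}

Let $\vdash_{\land}$ and $\vdash_{\lor}$ be the conjunction and disjunction fragments of classical logic. They are induced, in countably many variables, by the semilattices $\langle\{0,1\};\land\rangle$ and $\langle\{0,1\};\lor\rangle$ with designated set $\{1\}$. The goal of this section is the following:

\begin{Theorem}\label{Thm:joins}
The elements $\type{\vdash_{\land}}$ and $\type{\vdash_{\lor}}$ have no supremum in $\Log$.
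\end{Theorem}

We start with a piece of folklore.

\begin{Fact}\label{Fact:semilattice}
Let $\B$ be a meet-semilattice (resp.\ a join-semilattice), and let $F$ be either empty or the singleton of the greatest element of $\B$. Then $\langle\B,F\rangle$ is a Suszko model of $\vdash_{\land}$ (resp.\ of $\vdash_{\lor}$).
\end{Fact}

\begin{proof}
Let $\mathcal{G}$ be the family of sets $G\supseteq F$ whose characteristic function is a homomorphism into the two-element semilattice. These sets are filters. If $p\nleqslant q$, some member of $\mathcal{G}$ contains $p$ and omits $q$, namely $\{s\colon p\leq s\}$ in the case of meets, and $\{s\colon s\nleqslant q\}$ in the case of joins. So any two distinct elements are separated by a member of $\mathcal{G}$. Moreover, $F=\bigcap\mathcal{G}$: if $F$ is empty then $F\in\mathcal{G}$, and otherwise we take the greatest element as $p$. Hence $F$ is a filter.
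\end{proof}

Let $\A=\langle\{a,b,1\};\land,\lor\rangle$ be the algebra in which
\[
\land\text{ is the minimum for }a<b<1,\qquad\lor\text{ is the maximum for }b<a<1.
\]
Observe that $a\land b=a=a\lor b$.

\begin{Fact}\label{Fact:algebra}
The partition $\{a,b\},\{1\}$ determines a congruence $\theta$ of $\A$. The set $\{a,b\}$ is a subuniverse, and no binary term function $t$ of $\A$ satisfies $t(a,b)=t(b,a)=b$.
\end{Fact}

\begin{proof}
The map $a,b\mapsto 0$, $1\mapsto 1$ is a homomorphism onto the two-element lattice. On $\{a,b\}$ both operations are idempotent and have $a$ as an absorbing element. So $t(a,b)=a$ if $x$ occurs in the term, and $t(b,a)=a$ if $y$ does.
\end{proof}

Given an infinite cardinal $\kappa$ and $\alpha<\kappa$, let $\A_{\alpha}$ be the expansion of $\A$ by unary operations $\{\lnot_{\beta}\colon\beta<\kappa\}$, where $\lnot_{\alpha}$ exchanges $b$ and $1$ and fixes $a$, and every other $\lnot_{\beta}$ is the identity. The matrix $\langle\A_{\alpha},\{1\}\rangle$ is reduced, since $\lnot_{\alpha}b=1\ne\lnot_{\alpha}a$. Let $\vdash_{\kappa}$ be the logic induced in countably many variables by $\{\langle\A_{\alpha},\{1\}\rangle\colon\alpha<\kappa\}$.

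\begin{Fact}\label{Fact:upper}
We have ${\vdash_{\land}}\leq{\vdash_{\kappa}}$ and ${\vdash_{\lor}}\leq{\vdash_{\kappa}}$.
\end{Fact}

\begin{proof}
In each of the matrices inducing $\vdash_{\kappa}$, both $\land$ and $\lor$ satisfy the semilattice equations, and
\[
x\in F\Longrightarrow x\land y=y,\qquad x\in F\Longrightarrow x\lor y=x,
\]
where $F$ is the designated set. By Lemma \ref{Lem:transfer}, the same is true in every Suszko model of $\vdash_{\kappa}$. The two implications say that any element of $F$ is the greatest one in both semilattices. By Fact \ref{Fact:semilattice}, the inclusions of languages are interpretations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:joins}]
Assume that $\type{\vdash}$ is a supremum, and take an uncountable cardinal $\kappa>|\LL_{\vdash}|$. By Fact \ref{Fact:upper} there is an interpretation $\tau$ of $\vdash$ into $\vdash_{\kappa}$. Formulas being finite, some symbol $\lnot_{\alpha}$ occurs in none of the formulas $\tau(f)$. Put $\B\coloneqq\A_{\alpha}^{\tau}$. Then $\langle\B,\{1\}\rangle$ is a Suszko model of $\vdash$, and every term function of $\B$ is a term function of $\A$.

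Some filter $G$ of $\vdash$ on $\B$ separates $a$ and $b$. As $\theta$ is a congruence of $\B$ that identifies $a$ and $b$, it cannot be compatible with $G$. Hence $G$ contains exactly one of $a$ and $b$. Call this element $u$, and the other one $v$.

Since $\vdash_{\land}$ and $\vdash_{\lor}$ are interpretable into $\vdash$, Lemma \ref{Lem:interpretation}(ii) provides formulas $m(x,y)$ and $j(x,y)$ such that
\[
m(x,y)\vdash x,\qquad m(x,y)\vdash y,\qquad x\vdash j(x,y),\qquad y\vdash j(x,y).
\]
At the pairs $\langle a,b\rangle$ and $\langle b,a\rangle$, one argument is in $G$ and the other is not. So the values of $m^{\B}$ at these pairs are outside $G$, and those of $j^{\B}$ are in $G$. All four values belong to the subuniverse $\{a,b\}$, whence
\[
m^{\B}(a,b)=m^{\B}(b,a)=v\quad\text{and}\quad j^{\B}(a,b)=j^{\B}(b,a)=u.
\]
One of $u$ and $v$ is $b$, and this contradicts Fact \ref{Fact:algebra}.
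\end{proof}

\begin{Remark}
A proper class of upper bounds is unavoidable in such an argument. Indeed, by Theorem \ref{Thm:infima}, any set of upper bounds of a pair has an infimum, which is again an upper bound. \qed
\end{Remark}

\section{Suprema of equivalential logics}

A non-empty set of formulas $\Delta(x,y)$ is a set of \textit{congruence formulas} for $\vdash$ if, in every model $\langle\A,F\rangle$ of $\vdash$,
\[
\langle a,b\rangle\in\leibniz^{\A}F\Longleftrightarrow\Delta^{\A}(a,b)\subseteq F.
\]
A logic is \textit{equivalential} if it has such a set, and $\Equiv$ consists of the elements $\type{\vdash}$ with $\vdash$ equivalential.

Let us say that $\Delta$ \textit{defines equality} in $\langle\A,F\rangle$ if $\Delta^{\A}(a,b)\subseteq F$ holds exactly when $a=b$. In this case the matrix is reduced: for $a\ne b$ there is $\delta\in\Delta$ with $\delta^{\A}(a,a)\in F$ and $\delta^{\A}(a,b)\notin F$. The following characterization is well known.

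\begin{Lemma}\label{Lem:equality}
For a logic $\vdash$ and a non-empty set $\Delta(x,y)$, the following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\Delta$ is a set of congruence formulas for $\vdash$.
\item $\Delta$ defines equality in every Suszko model of $\vdash$.
\item $\vdash$ is induced by a class of matrices in which $\Delta$ defines equality.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i)$\Rightarrow$(ii): Let $\langle\A,F\rangle\in\ModS(\vdash)$. By (i), $\Delta^{\A}(a,a)\subseteq F$. If $\Delta^{\A}(a,b)\subseteq F$, then (i) shows that no filter containing $F$ separates $a$ and $b$, so $a=b$.

(ii)$\Rightarrow$(iii): The class $\ModS(\vdash)$ induces $\vdash$.

(iii)$\Rightarrow$(i): The formulas in $\Delta(x,x)$ are theorems. Together with Lemma \ref{Lem:transfer}, this shows that $\Delta$ defines equality in every reduced model. Apply this to $\langle\A,F\rangle^{\ast}$, for an arbitrary model $\langle\A,F\rangle$.
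\end{proof}

\begin{Theorem}\label{Thm:equiv}
$\Equiv$ is an upset of $\Log$ closed under infima of sets. Every non-empty subset of $\Equiv$ has a supremum in $\Log$, and this supremum belongs to $\Equiv$.
\end{Theorem}

\begin{proof}
We use Lemma \ref{Lem:equality} throughout. If $\Delta$ is a set of congruence formulas for $\vdash$ and $\tau$ interprets $\vdash$ into $\vdash'$, then $\tau[\Delta]$ defines equality in the Suszko models of $\vdash'$. So $\Equiv$ is an upset. It contains the infimum of the empty set, because $\{x\}$ defines equality in the trivial matrix.

Now let $I\ne\emptyset$, and for each $i\in I$ let $\Delta_{i}$ be a set of congruence formulas for a logic $\vdash_{i}$ in the language $\LL_{i}$. The set
\[
\Delta\coloneqq\{\langle\delta_{i}\colon i\in I\rangle(x,y)\colon\delta_{i}\in\Delta_{i}\text{ for all }i\in I\}
\]
satisfies $\pi_{i}[\Delta]=\Delta_{i}$ for each $i$. Thus it defines equality in the members of $\bigcup_{i\in I}\K_{i}$, a class that induces $\bigotimes_{i\in I}{\vdash_{i}}$ by (\ref{Eq:intersection}). By Theorem \ref{Thm:infima}, the infimum of the family lies in $\Equiv$.

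For the supremum, consider the disjoint union of the languages $\LL_{i}$. Let $\K$ be the class of matrices in this language whose $\LL_{i}$-reduct is a Suszko model of $\vdash_{i}$ for every $i$, and let $\vdash$ be the logic induced by $\K$ in $\sum_{i\in I}\kappa_{\vdash_{i}}$ variables. Each $\Delta_{i}$ defines equality in the members of $\K$. Hence $\vdash$ is equivalential, and the members of $\K$ are reduced models of it. Conversely, let $M\in\ModS(\vdash)$. Its $\LL_{i}$-reduct is a model of $\vdash_{i}$, since $\vdash$ contains the rules of $\vdash_{i}$. This reduct is reduced, since $\Delta_{i}$ defines equality in $M$. We conclude that $\ModS(\vdash)=\K$.

It follows that the inclusion of $\LL_{i}$ is an interpretation of $\vdash_{i}$ into $\vdash$. Finally, suppose that $\tau_{i}$ interprets $\vdash_{i}$ into a logic $\vdash'$ for every $i$, and let $\tau$ be the union of these translations. Then $M^{\tau}\in\K=\ModS(\vdash)$ for all $M\in\ModS(\vdash')$, that is, ${\vdash}\leq{\vdash'}$.
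\end{proof}

Theorems \ref{Thm:infima}, \ref{Thm:joins}, and \ref{Thm:equiv} together establish Theorem \ref{Thm:main}.

\begin{Remark}\label{Rem:empty}
The empty set has a supremum neither in $\Log$ nor in $\Equiv$, because no logic lies below all equivalential ones. This is implicit in the proof of \cite[Thm.\ 7.3]{JM1}, which we recall. Given a logic $\vdash$, take an uncountable $\kappa>|\LL_{\vdash}|$. For $\alpha<\kappa$, let $\C_{\alpha}$ be the algebra on $\{0,1,2\}$ with binary operations $\{\multimap_{\beta}\colon\beta<\kappa\}$, where $p\multimap_{\beta}q$ is $0$ if $\beta=\alpha$ and $p\ne q$, and is $1$ otherwise. The set $\{x\multimap_{\beta}y\colon\beta<\kappa\}$ defines equality in the matrices $\langle\C_{\alpha},\{1,2\}\rangle$, so they are reduced models of the equivalential logic that they induce. Any translation $\tau$ of $\LL_{\vdash}$ into their language misses some $\multimap_{\alpha}$. Every unary polynomial function of $\C_{\alpha}^{\tau}$ is then constant or the identity, and no superset of $\{1,2\}$ separates $1$ and $2$. Hence $\tau$ is not an interpretation. \qed
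\end{Remark}

\end{document}
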